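\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\title{Sharp constants and existence of extremals for the\\ Sobolev inequalities with remainder terms of Brezis and Lieb}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1985, Brezis and Lieb asked for the sharp constants in the Sobolev inequalities with remainder terms on a bounded domain, and whether these constants are achieved. With one exception, this was unknown even for a ball. We determine the constants for balls, in every dimension and for all four types of interior remainder, and show that none is achieved (Theorem \ref{thm-ball}). This follows from a principle valid in $W^{1,p}$ for every rearrangement invariant remainder (Theorem \ref{thm-profile}). On other domains the answer can be the opposite: for remainders in $L^q$ with $q<2$, the sharp constant is achieved on every sufficiently elongated smooth convex domain (Theorem \ref{thm-domains}). Near a ball, the constant for the weak norm is given by the harmonic radius (Theorem \ref{thm-near}).
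\end{abstract}

\section{Introduction}

Let $n\ge3$, $2^*=\frac{2n}{n-2}$, and let $\Omega\subset\R^n$ be a bounded smooth domain. The subject of this paper is the variational value
\begin{equation}\label{m-value}
m_\lambda:=\inf\big\{\|\nabla u\|_2^2-\lambda N(u)^2\colon u\in H^1_0(\Omega),\ \|u\|_{2^*}=1\big\},\qquad\lambda\ge0,
\end{equation}
where $N(u)$ is one of the four quantities
\begin{align*}
&\|u\|_q\quad\big(1\le q<\tfrac n{n-2}\big),&
[u]&:=\sup_A|A|^{-\frac2n}\int_A|u|\,dx,\\
&\|\nabla u\|_q\quad\big(1\le q<\tfrac n{n-1}\big),&
[\nabla u]&:=\sup_A|A|^{-\frac1n}\int_A|\nabla u|\,dx.
\end{align*}
The suprema are over sets of finite positive measure. Thus $[u]$ and $[\nabla u]$ are the weak norms with the endpoint exponents $\frac n{n-2}$ and $\frac n{n-1}$. A minimizer for \eqref{m-value} is called a ground state.

The value $m_\lambda$ is nonincreasing in $\lambda$, and $m_0$ is the best Sobolev constant $S$ of $\R^n$ \cite{Aubin,Talenti}. Hence the threshold
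\[
\lambda_c:=\sup\{\lambda\ge0\colon m_\lambda=S\}
\]
is the sharp constant in the inequality
\begin{equation}\label{remainder}
\D(u):=\|\nabla u\|_2^2-S\|u\|_{2^*}^2\ \ge\ \lambda_c\,N(u)^2,\qquad u\in H_0^1(\Omega).
\end{equation}
This constant is achieved exactly when a ground state exists at the threshold.

Brezis and Nirenberg \cite{BN} proved that $\lambda_c>0$ for $N=\|u\|_q$, and Brezis and Lieb \cite{BL} proved it for all four remainders. The latter paper asks \emph{what the sharp constants are, and whether they are achieved}. It points out that this is unknown even for a ball, except when $n=3$ and $N=\|u\|_2$. In that case $\lambda_c=\pi^2/4$ on the unit ball, and it is not achieved \cite{BN}.

\begin{remark}\label{rem-history}
(i) The exceptional case is now well understood. Druet \cite{Druet} characterized $\lambda_c$ on any three-dimensional domain by the regular part of a Green function, and showed that it is never achieved; see also \cite{Esposito,FKK}.

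(ii) Inequality \eqref{remainder} has been extended to $W^{1,p}$ \cite{EPT}, to higher order \cite{GW} and to fractional order \cite{CFW}. It also follows, for $N=[u]$, from the stability of the Sobolev inequality \cite{BE}, for which explicit constants are available \cite{DEFFL}. These works do not give $\lambda_c$, and we are not aware of any other case in which it has been found.

(iii) The paper \cite{BL} also contains inequalities with a boundary term. For these we refer to Maggi and Villani \cite{MV}; they are not discussed here.
\end{remark}

Our first result answers the question for balls. Let $B$ be the unit ball and $\omega:=|B|$. Other radii follow by scaling.

\begin{theorem}\label{thm-ball}
Let $\Omega=B$. Then $\lambda_c$ is not achieved, and it has the following values.
\begin{enumerate}
\item[\rm(i)] For $N=[u]$, $\ \lambda_c=\frac{4(n-2)}{n}\,\omega^{\frac4n-1}$.
\item[\rm(ii)] For $N=[\nabla u]$, $\ \lambda_c=(n-1)^{-2}\omega^{\frac2n-1}$.
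\item[\rm(iii)] For $N=\|u\|_q$, put $\beta:=\frac n{n-2}-q$. Let $y$ solve $y''+s^{\beta-1}y^{q-1}=0$, $y(0)=1$, $y'(0)=0$, and let $s_0$ be its first zero. Then
\[
\lambda_c=n(n-2)\omega\Big(\frac{n-2}{n\omega}\Big)^{\frac2q}s_0^{1+\frac{2\beta}q}\Big(\int_0^{s_0}y'^2\,ds\Big)^{1-\frac2q}.
\]
In particular, $\lambda_c=\frac{4(n+2)}{n\omega}$ for $q=1$.
\item[\rm(iv)] For $N=\|\nabla u\|_1$, $\ \lambda_c=\frac1{(n-1)^2\omega}$. For $N=\|\nabla u\|_q$ with $q>1$, put $k:=\frac q{q-1}$. Let $w_c(r)>1$ be the root of $w^{k-1}-w=c\,r^{1-n}$, where $c>0$ is the unique number with $(n-2)\int_0^1w_c\,dr=c$. Then $\lambda_c=\|w_c(|x|)\|_{L^k(B)}^{2-k}$.
\end{enumerate}
With these constants, \eqref{remainder} holds strictly for $u\ne0$ on every open set with $|\Omega|\le|B|$.
\end{theorem}

Thus the two endpoint inequalities of \cite{BL} take the form
\[
\D(u)\ge\frac{4(n-2)\,\omega^{2/n}}{n\,|\Omega|^{1-2/n}}\,[u]^2,\qquad
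\D(u)\ge\frac{[\nabla u]^2}{(n-1)^2\,|\Omega|^{1-2/n}},
\]
and both are sharp on balls.

Theorem \ref{thm-ball} comes from a more general statement. For $1<p<n$, let $p^*:=\frac{np}{n-p}$, let $S_p$ be the best Sobolev constant, and put
\[
\D_p(u):=\|\nabla u\|_p^p-S_p\|u\|_{p^*}^p,\qquad\gamma:=\frac{n-p}{p-1},\qquad\kappa_p:=n\omega\gamma^{p-1}.
\]
By a \emph{profile} we mean a function on $B$, extended by zero, of the form
\[
\Gamma(x)=\int_1^{|x|^{-\gamma}}\big(\tau+b(t)\big)\,dt,\qquad 0\le b\in(L^1\cap L^p)(1,\infty),\quad\tau=\int_1^\infty b\,dt>0.
\]
Note that $\Gamma=\tau|x|^{-\gamma}+o(1)$ at the origin, with no constant term. The renormalized energy of $\Gamma$ is
\[
\E(\Gamma):=\kappa_p\Big\{\int_1^\infty\big((\tau+b)^p-\tau^p\big)\,dt-\tau^p\Big\}.
\]
Let $X$ be any $[0,\infty]$-valued functional on nonnegative measurable functions on $\R^n$ which is monotone, depends only on the distribution function, and is lower semicontinuous under a.e.\ convergence.

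\begin{theorem}\label{thm-profile}
Let $1<p<n$ and $\lambda>0$, and let $N(u)=X(|u|)$ or $N(u)=X(|\nabla u|)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\D_p(u)\ge\lambda N(u)^p$ for all $u\in W_0^{1,p}(B)$.
\item[\rm(b)] $\E(\Gamma)\ge\lambda N(\Gamma)^p$ for all profiles $\Gamma$.
\item[\rm(c)] $\D_p(u)>\lambda N(u)^p$ whenever $|\Omega|\le|B|$ and $0\ne u\in W_0^{1,p}(\Omega)$.
\end{enumerate}
Here, in {\rm(a)} and {\rm(c)}, it is understood that $X(0)=0$. In particular, the following inequality holds and is sharp on $B$:
\begin{equation}\label{weak-p}
\D_p(u)\ge(p-1)\kappa_p\,\sup_{s>0}\,s^p\big(\omega^{-1}|\{|u|>s\}|\big)^{\frac{p\gamma}n}.
\end{equation}
\end{theorem}

We return to $p=2$ and general domains. Put $\kappa:=\kappa_2=n(n-2)\omega$ and $E(x):=\kappa^{-1}|x|^{2-n}$. Let $G(x,y)=E(x-y)-H(x,y)$ be the Dirichlet Green function of $\Omega$, and let $\phi(x):=H(x,x)$ be the Robin function. Writing $(u,\psi):=\int\nabla u\cdot\nabla\psi\,dx$, we have by duality
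\[
N(u)=\sup_{\psi\in\K}\,(u,\psi),
\]
where $\K\subset H_0^1(\Omega)$ is defined as follows, with $q':=\frac q{q-1}$.
\begin{itemize}
\item For $\|u\|_q$ and $[u]$, it consists of the solutions of $-\Delta\psi=g$ with $\|g\|_{q'}\le1$, respectively $|g|\le|A|^{-2/n}\mathbf 1_A$ for some $A$.
\item For $\|\nabla u\|_q$ and $[\nabla u]$, it consists of the solutions of $\Delta\psi=\operatorname{div}F$ with $\|F\|_{q'}\le1$, respectively $|F|\le|A|^{-1/n}\mathbf 1_A$ for some $A$.
\end{itemize}
We introduce an auxiliary value $\lambda_\infty$ by
\begin{equation}\label{l-infty}
\frac1{\lambda_\infty}:=\sup_{\psi\in\K,\ x\in\Omega}\Big\{\|\nabla\psi\|_2^2+\frac{\psi(x)^2}{\phi(x)}\Big\}.
\end{equation}

\begin{theorem}\label{thm-threshold}
We always have $\lambda_c\le\lambda_\infty$. If $N$ is $\|u\|_q$, $[u]$ or $\|\nabla u\|_q$, and $\lambda_c<\lambda_\infty$, then $\lambda_c$ is achieved.
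\end{theorem}

Both alternatives occur, and the exponent $2$ separates them.

\begin{theorem}\label{thm-domains}
\begin{enumerate}
\item[\rm(i)] Let $N$ be $\|u\|_q$ with $q<2$, or $\|\nabla u\|_q$, or $[u]$ with $n\ge5$. There is $V_0>0$, depending only on $n$ and $N$, such that $\lambda_c$ is achieved on every smooth convex domain with inradius $r$ and $|\Omega|\ge V_0r^n$.
\item[\rm(ii)] If $n=4$ and $N=[u]$, then $\lambda_c$ is achieved on some smooth domain.
\item[\rm(iii)] If $n=3$ and $N=\|u\|_q$ with $2\le q<3$, then on every domain $\lambda_c=\lambda_\infty$, and $\lambda_c$ is not achieved.
\end{enumerate}
\end{theorem}

Finally, the formula in Theorem \ref{thm-ball} (i) persists near the ball, with the radius replaced by the largest harmonic radius $\varrho(\Omega):=(\kappa\min\phi)^{-1/(n-2)}$ (see \cite{BF}).

\begin{theorem}\label{thm-near}
Let $N=[u]$. There is $\delta=\delta(n)>0$ such that, if $(1-\delta)B\subset\Omega\subset B$, then
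\[
\lambda_c=\frac{4(n-2)}n\,\omega^{\frac4n-1}\varrho(\Omega)^{2-n},
\]
and $\lambda_c$ is not achieved.
\end{theorem}

\begin{remark}
For $N=[\nabla u]$, and for $N=[u]$ with $n=3$, we do not know whether there is a domain on which $\lambda_c$ is achieved.
\end{remark}

The strategy comes from Akahori, Ibrahim, Kikuchi and Nawa \cite{AIKN}, who study the threshold frequency for $-\Delta u+\omega u=u^p+u^5$ in $\R^3$ (their notation). They show that certain sequences concentrating to the Talenti function cannot exist. The reason is that the slowly decaying tail, which appears as a zero energy resonance, makes the leading contribution. From this they obtain a ground state at the threshold itself.

In \eqref{remainder}, too, both sides are carried by the tail of a concentrating function, and Theorem \ref{non-seq} below is the corresponding exclusion result. Since $N^2$ is a supremum of quadratic forms of rank one, an exact identity can replace the resolvent expansion of \cite{AIKN}, and the argument works in all dimensions. On a ball the tail alone, that is, the profile, decides the problem.

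Other ingredients are borrowed as well. The comparison function in Lemma \ref{lem-tail} is a nonlinear variant of the one used in \cite{BL}. In fact the lower bounds in Theorem \ref{thm-ball} (i) and (iii) can be extracted from that argument if no constant is discarded. The identity in Lemma \ref{lem-dual} is the completion of a square used in \cite{DJ,Carlen}. Lemma \ref{lem-rearr} is due to Alvino, Lions and Trombetti \cite{ALT}. Theorem \ref{thm-domains} (iii) uses the second variation argument of \cite{Druet,Esposito}.

\medskip
\noindent{\bf Notation and auxiliary results.}

\noindent(i) Functions are real valued and are extended by zero. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$. We write $G_x:=G(x,\cdot)$, and $Gh$, $Hh$ for the integral operators.

\noindent(ii) We put $\lambda_1:=\inf_{u\ne0}\|\nabla u\|_2^2/N(u)^2$. Then $\sup_\K\|\nabla\psi\|_2^2=1/\lambda_1$, so $\lambda_\infty\le\lambda_1$.

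\noindent(iii) The bounds $0\le G\le E$ and $|\nabla G_x(y)|\lesssim|x-y|^{1-n}$ give
\begin{equation}\label{K-bound}
\sup_{\psi\in\K}\|\psi\|_\infty\le K:=\sup_{x\in\Omega}N(G_x)<\infty.
\end{equation}
The elements of $\K$ are continuous in $\Omega$.

\noindent(iv) The function $H$ is positive, and it tends to infinity when both arguments tend to the same boundary point. Let $H_x$ equal $H(x,\cdot)$ in $\Omega$ and $E(\cdot-x)$ outside. It is the Newtonian potential of the harmonic measure at $x$, and therefore
\begin{equation}\label{H-gram}
\int_{\R^n}\nabla H_x\cdot\nabla H_y=H(x,y).
\end{equation}

\section{Unrealizable sequence}

The next theorem says that concentration is impossible below $\lambda_\infty$.

\begin{theorem}\label{non-seq}
Let $0<\lambda<\lambda_\infty$. No sequence $\{u_j\}$ of nonnegative functions in $H_0^1(\Omega)$ satisfies
\[
\|u_j\|_{2^*}=1,\qquad\D(u_j)\le\lambda N(u_j)^2,\qquad\lim_{j\to\infty}\D(u_j)=0.
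\]
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}\label{lem-dual}
Let $0\le u\in H_0^1(\Omega)$ with $\|u\|_{2^*}=1$. Put
\[
h:=Su^{2^*-1},\qquad\eta:=u-Gh,\qquad\D_0(u):=\|\nabla\eta\|_2^2+\langle h,Hh\rangle.
\]
Then $\D_0(u)<\D(u)$, and for every $\psi\in H_0^1(\Omega)$,
\begin{equation}\label{dual}
(u,\psi)^2\le\D_0(u)\Big\{\|\nabla\psi\|_2^2+\frac{\langle h,\psi\rangle^2}{\langle h,Hh\rangle}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle u,h\rangle=S$, expanding the square gives
\[
\D(u)=\|\nabla\eta\|_2^2+S-\langle h,Gh\rangle=\D_0(u)+\big\{S-\langle h,E*h\rangle\big\}.
\]
The dual form of the Sobolev inequality gives $\langle h,E*h\rangle\le S^{-1}\|h\|_{2n/(n+2)}^2=S$. This is strict, because its extremals do not have compact support. Finally, $(u,\psi)=(\eta,\psi)+\langle h,\psi\rangle$, and \eqref{dual} is the Cauchy--Schwarz inequality.
\end{proof}

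\subsection{Proof of Theorem \ref{non-seq}}

Suppose that such a sequence exists. It is minimizing for $S$. By the concentration-compactness principle \cite{Lions}, along a subsequence $u_j^{2^*}dx\rightharpoonup\delta_{x_0}$ for some $x_0\in\overline\Omega$. Let $h_j$ and $\eta_j$ be as in Lemma \ref{lem-dual}, and put
\[
a_j:=\int_\Omega h_j\,dx,\qquad\nu_j:=h_j/a_j.
\]
Then $a_j\to0$. This number is the amplitude of the tail of $u_j$.

\medskip\noindent{\bf Step 1.} By Lemma \ref{lem-dual} and \eqref{K-bound},
\[
\|\nabla\eta_j\|_2\le\lambda^{\frac12}N(u_j)\le\lambda^{\frac12}\big(\lambda_1^{-\frac12}\|\nabla\eta_j\|_2+Ka_j\big).
\]
Since $\lambda<\lambda_1$, we obtain $\|\nabla\eta_j\|_2\lesssim a_j$.

\medskip\noindent{\bf Step 2.} We show that $\nu_j\,dx\rightharpoonup\delta_{x_0}$. Fix $r>0$ and a smooth $\chi\colon\R^n\to[0,1]$ which vanishes on $B_r(x_0)$ and equals $1$ outside $B_{2r}(x_0)$. Put $k:=\frac{n+2}2$, $v_j:=Gh_j$ and $Y_j:=\|\chi^kv_j\|_{2^*}$. Then $\|v_j\|_1\lesssim a_j$, and $\|\chi^ku_j\|_{2^*}\lesssim Y_j+a_j$ by Step 1. Testing $-\Delta v_j=h_j$ with $\chi^{2k}v_j$ gives
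\[
SY_j^2\le\|\nabla(\chi^kv_j)\|_2^2=S\int u_j^{2^*-2}(\chi^ku_j)(\chi^kv_j)+\int|\nabla\chi^k|^2v_j^2.
\]
We have $\|u_j\|_{L^{2^*}(\Omega\setminus B_r(x_0))}\to0$ and $\chi^{2k-2}v_j^2=(\chi^kv_j)^{\frac{2n}{n+2}}v_j^{\frac4{n+2}}$. Hence H\"older's inequality yields
\[
Y_j^2\lesssim o(1)(Y_j+a_j)Y_j+Y_j^{\frac{2n}{n+2}}a_j^{\frac4{n+2}},
\]
so $Y_j\lesssim a_j$. Consequently $\int_{\Omega\setminus B_{2r}(x_0)}h_j\lesssim a_j^{2^*-1}=o(a_j)$, which proves the claim.

\medskip\noindent{\bf Step 3.} By \eqref{dual},
\begin{equation}\label{limit}
\frac1\lambda\le\frac{N(u_j)^2}{\D(u_j)}\le\sup_{\psi\in\K}\Big\{\|\nabla\psi\|_2^2+\frac{\langle\nu_j,\psi\rangle^2}{\langle\nu_j,H\nu_j\rangle}\Big\}.
\end{equation}
If $x_0\in\partial\Omega$, then $\langle\nu_j,H\nu_j\rangle\to\infty$, and the right-hand side tends to $1/\lambda_1\le1/\lambda_\infty$.

If $x_0\in\Omega$, then $\liminf\langle\nu_j,H\nu_j\rangle\ge\phi(x_0)$. Moreover, for each small $r$ we have $|\langle\nu_j,\psi\rangle|\le\sup_{B_r(x_0)}|\psi|+o(1)$, uniformly in $\psi\in\K$. By \eqref{l-infty}, the upper limit of the right-hand side of \eqref{limit} is at most $\lambda_\infty^{-1}\sup_{B_r(x_0)}\phi/\phi(x_0)$. Now let $r\to0$.

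In both cases $\lambda\ge\lambda_\infty$, a contradiction.\qed

\section{Proofs of Theorems \ref{thm-ball} and \ref{thm-profile}}

If $u(x)=U(|x|^{-\gamma})$ is radial, a change of variables gives
\begin{equation}\label{radial}
\int_{\R^n}|\nabla u|^p\,dx=\kappa_p\int_0^\infty|U'(t)|^p\,dt.
\end{equation}
The ball $B$ corresponds to $t>1$. The first lemma shows that every radial function lies below a profile of smaller energy.

\begin{lemma}\label{lem-tail}
Let $0\ne u\in W_0^{1,p}(B)$ be radial and nonincreasing. Then there is a profile $\Gamma$ with $\Gamma\ge u$, $|\nabla\Gamma|\ge|\nabla u|$ and $\E(\Gamma)<\D_p(u)$.
\end{lemma}

\begin{proof}
Write $u=U(|x|^{-\gamma})$, so that $U(1)=0$ and $0\le U'\in L^p(1,\infty)$. The function $\tau\mapsto\int_1^\infty(U'-\tau)_+\,dt$ is finite, continuous and nonincreasing on $(0,\infty)$, and it is positive for small $\tau$. Hence there is $\tau>0$ such that
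\[
b:=(U'-\tau)_+\quad\text{satisfies}\quad\int_1^\infty b\,dt=\tau.
\]
Let $\Gamma$ be the corresponding profile. Since $\tau+b=\max(U',\tau)$, we have $|\nabla\Gamma|\ge|\nabla u|$ and $\Gamma\ge u$.

Define $\Phi(t):=\tau t$ on $[0,1]$, and continue it by $\Phi':=\min(U',\tau)$ for $t>1$. Then $\Phi(t)-U(t)=\tau-\int_1^tb\ge0$ for $t\ge1$. Thus $\varphi(x):=\Phi(|x|^{-\gamma})$ satisfies $\varphi\ge u$ in $B$ and $\varphi>0$ outside. The Sobolev inequality in $\R^n$ and \eqref{radial} give
\[
S_p\|u\|_{p^*}^p<S_p\|\varphi\|_{p^*}^p\le\kappa_p\Big\{\tau^p+\int_1^\infty\min(U',\tau)^p\,dt\Big\}.
\]
Since $(U')^p-\min(U',\tau)^p=(\tau+b)^p-\tau^p$, this is the assertion $\D_p(u)>\E(\Gamma)$.
\end{proof}

The second lemma shows that no loss has occurred.

\begin{lemma}\label{lem-recover}
Let $\Gamma$ be a profile for which $b$ has bounded support. Then there are $u_\varepsilon\in W_0^{1,p}(B)$ such that $u_\varepsilon\to\Gamma$ and $\nabla u_\varepsilon\to\nabla\Gamma$ a.e., and $\D_p(u_\varepsilon)\to\E(\Gamma)$ as $\varepsilon\to0$.
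\end{lemma}

\begin{proof}
We have $\Gamma=W_0:=\tau|x|^{-\gamma}$ on some ball $B_\delta$ around the origin. The Talenti functions
\[
W_\varepsilon:=\tau\big(\varepsilon+|x|^{\frac p{p-1}}\big)^{-\frac{n-p}p}
\]
satisfy $\D_p(W_\varepsilon)=0$. Put $u_\varepsilon:=W_\varepsilon\Gamma/W_0$, so that $u_\varepsilon=W_\varepsilon$ on $B_\delta$. By dominated convergence and \eqref{radial},
\[
\|\nabla u_\varepsilon\|_p^p-\|\nabla W_\varepsilon\|_p^p\to\int_{|x|>\delta}\big(|\nabla\Gamma|^p-|\nabla W_0|^p\big)\,dx=\E(\Gamma).
\]
The difference $\|W_\varepsilon\|_{p^*}^{p^*}-\|u_\varepsilon\|_{p^*}^{p^*}$ is bounded, whereas $\|W_\varepsilon\|_{p^*}\to\infty$. Since $p<p^*$, it follows that $\|W_\varepsilon\|_{p^*}^p-\|u_\varepsilon\|_{p^*}^p\to0$.
\end{proof}

Schwarz symmetrization does not preserve norms of the gradient. For those we use the following result of \cite{ALT}, proved in Appendix \ref{app} for completeness.

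\begin{lemma}\label{lem-rearr}
Let $|\Omega|\le|B|$ and $u\in W_0^{1,p}(\Omega)$. There is a radial nonincreasing $\widetilde u\in W_0^{1,p}(B)$ such that $|\nabla\widetilde u|$ and $|\nabla u|$ are equimeasurable and $\|\widetilde u\|_{p^*}\ge\|u\|_{p^*}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-profile}]
Clearly (c) implies (a). By Lemma \ref{lem-recover} and the lower semicontinuity of $X$, (a) implies (b) when $b$ has bounded support. For general $b$, apply this to $b\mathbf 1_{(1,T)}$ and let $T\to\infty$. The profiles and their gradients converge a.e., and the energies converge by monotone convergence.

Assume (b). Replace $u$ by its Schwarz symmetrization if $N=X(|u|)$, and by $\widetilde u$ if $N=X(|\nabla u|)$. This preserves $N$ and does not increase $\D_p$. Lemma \ref{lem-tail} then gives $\D_p(u)>\E(\Gamma)\ge\lambda N(\Gamma)^p\ge\lambda N(u)^p$, which is (c).

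For \eqref{weak-p}, note that $\Gamma\le\tau|x|^{-\gamma}$ with asymptotic equality at the origin. So the supremum in \eqref{weak-p} equals $\tau^p$ for $u=\Gamma$. By convexity, $\E(\Gamma)\ge(p-1)\kappa_p\tau^p$. Equality holds in the limit for $b=\tau T^{-1}\mathbf 1_{(1,T+1)}$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ball}]
By Theorem \ref{thm-profile}, it only remains to compute $1/\lambda_c=\sup_\Gamma N(\Gamma)^2/\E(\Gamma)$. For $p=2$ we have $\E(\Gamma)=\kappa(\int b^2+\tau^2)$.

Let $\psi(x)=\int_1^{|x|^{2-n}}b_0\,dt$ with $0\le b_0\in L^1\cap L^2$. Then $(\Gamma,\psi)=\kappa(\int bb_0+\tau\int b_0)$. The Cauchy--Schwarz inequality, with equality for $b=b_0$, gives
\begin{equation}\label{rank-one}
\sup_\Gamma\frac{(\Gamma,\psi)^2}{\E(\Gamma)}=\|\nabla\psi\|_2^2+\kappa\psi(0)^2.
\end{equation}

\noindent(i) Since $\Gamma$ is radially decreasing, only the centered balls $A=B_\rho$, $\rho\le1$, matter. For $\psi=G\mathbf 1_{B_\rho}$ we have
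\[
\psi(0)=\frac1{n-2}\Big(\frac{\rho^2}2-\frac{\rho^n}n\Big),\qquad
\|\nabla\psi\|_2^2=\frac{n\omega}{n-2}\Big(\frac{2\rho^{n+2}}{n(n+2)}-\frac{\rho^{2n}}{n^2}\Big).
\]
Therefore
\begin{equation}\label{small-sets}
\sup_\Gamma\frac{\big(\int_{B_\rho}\Gamma\big)^2}{\E(\Gamma)}=\frac{n\omega\rho^4}{4(n-2)}\Big(1-\frac{4\rho^{n-2}}{n+2}\Big).
\end{equation}
Divide by $|B_\rho|^{4/n}=\omega^{4/n}\rho^4$. The supremum is approached as $\rho\to0$, and this gives (i). The choice $\rho=1$ gives the value stated in (iii) for $q=1$.

\medskip\noindent(ii) For radial $w\ge0$, taking $\psi(x)=\int_{|x|}^1w\,dr$ in \eqref{rank-one} yields
\[
\sup_\Gamma\frac{\big(\int_Bw|\nabla\Gamma|\big)^2}{\E(\Gamma)}=J(w):=\int_Bw^2\,dx+\kappa\Big(\int_0^1w\,dr\Big)^2.
\]
Only radial sets $A\subset B$ matter in $[\nabla\Gamma]$. For these, $\int_0^1\mathbf 1_A\,dr\le(|A|/\omega)^{1/n}$, and so
\[
|A|^{-\frac2n}J(\mathbf 1_A)\le\omega^{1-\frac2n}+\kappa\omega^{-\frac2n}=(n-1)^2\omega^{1-\frac2n}.
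\]
Equality holds for $A=B$.

\medskip\noindent(iii) Write $\Gamma=s^{-1}v(s)$ with $s=|x|^{n-2}$. Then $v(1)=0$, $v(s)=\tau+o(s)$ at $0$, and $\tau+b=v-sv'$. An integration by parts gives
\[
\E(\Gamma)=\kappa\int_0^1v'^2\,ds,\qquad\|\Gamma\|_q^q=\frac{n\omega}{n-2}\int_0^1s^{\beta-1}v^q\,ds.
\]
Since $\beta>0$, the quotient $\int v'^2/(\int s^{\beta-1}|v|^q)^{2/q}$ has a nonnegative minimizer among all $v\in H^1(0,1)$ with $v(1)=0$. It satisfies $-v''=\mu s^{\beta-1}v^{q-1}$ for some $\mu>0$, and $v'(0)=0$. Hence $v(s)=y(s_0s)$ up to a factor.

This $v$ is concave and $v'=O(s^\beta)$. So $b:=v-sv'-v(0)$ is nonnegative, is $O(t^{-1-\beta})$ in $t=1/s$, and has $\int_1^\infty b\,dt=v(0)$. Thus $v$ comes from a profile. Evaluating the quotient with $\int_0^{s_0}y'^2=\int_0^{s_0}s^{\beta-1}y^q$ gives (iii).

\medskip\noindent(iv) For $q=1$, we have $1/\lambda_c=J(1)=(n-1)^2\omega$. For $q>1$, we have $k>n$, and $1/\lambda_c$ is the supremum of $J(w)$ over radial $w\ge0$ with $\|w\|_k=1$.

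Near the origin $w_c=O(r^{-(n-1)/(k-1)})$, so $w_c\in L^1(0,1)$ and $w_c\in L^k(B)$. The identity $w_c^{k-2}-1=r^{1-n}c/w_c$ shows that $w_c/c$ decreases strictly from $\infty$ to $0$ as $c$ increases. So $c$ exists and is unique. By the Cauchy--Schwarz inequality and the choice of $c$,
\[
\kappa\Big(\int_0^1w\,dr\Big)^2\le n\omega c\int_0^1\frac{w^2}{w_c}\,dr=\int_Bw^2(w_c^{k-2}-1)\,dx.
\]
Hence $J(w)\le\int_Bw^2w_c^{k-2}\le\|w\|_k^2\|w_c\|_k^{k-2}$, with equality for $w=w_c$.
\end{proof}

\section{Proof of Theorem \ref{thm-threshold}}

\noindent{\bf Step 1.} We prove $\lambda_c\le\lambda_\infty$. Fix $0\ne\psi\in\K$ and $x_0\in\Omega$. Put $a:=\psi(x_0)/\phi(x_0)$ and $Q:=\|\nabla\psi\|_2^2+a^2\phi(x_0)$. Let
\[
W_\varepsilon:=\kappa^{-1}(\varepsilon+|x-x_0|^2)^{-\frac{n-2}2},\qquad h_\varepsilon:=-\Delta W_\varepsilon.
\]
Then $h_\varepsilon$ is a probability density converging to $\delta_{x_0}$, and $\|h_\varepsilon\|_{2n/(n+2)}^2=S\|\nabla W_\varepsilon\|_2^2$. By H\"older's inequality, every $u\in H_0^1(\Omega)$ satisfies
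\[
S\|u\|_{2^*}^2\ge\frac{\langle u,h_\varepsilon\rangle^2}{\|\nabla W_\varepsilon\|_2^2}\ge2a\langle u,h_\varepsilon\rangle-a^2\|\nabla W_\varepsilon\|_2^2.
\]
In other words, $\D(u)\le\|\nabla(u-aW_\varepsilon)\|_{L^2(\R^n)}^2$.

Take $u_\varepsilon:=\psi+aGh_\varepsilon$. The function $Gh_\varepsilon$ is the orthogonal projection of $W_\varepsilon$ onto $H_0^1(\Omega)$ in $\dot H^1(\R^n)$. The difference $W_\varepsilon-Gh_\varepsilon$ depends only on the values of $W_\varepsilon$ outside $\Omega$, and it converges to $H_{x_0}$ in $\dot H^1(\R^n)$. By \eqref{H-gram}, $\D(u_\varepsilon)\le Q+o(1)$. On the other hand,
\[
N(u_\varepsilon)\ge(u_\varepsilon,\psi)=\|\nabla\psi\|_2^2+a\langle h_\varepsilon,\psi\rangle\to Q.
\]
Thus $\lambda_c\le1/Q$, as required.

\medskip\noindent{\bf Step 2.} Assume $\lambda_c<\lambda_\infty$. Choose $u_j\ge0$ with $\|u_j\|_{2^*}=1$ and $\D(u_j)/N(u_j)^2\to\lambda_c$. Since $\lambda_c<\lambda_1$, the sequence is bounded in $H_0^1(\Omega)$. By Theorem \ref{non-seq}, $\D(u_j)$ is bounded away from zero. We may therefore assume that $u_j\rightharpoonup u$ weakly and a.e., and that $N(u_j)\to\ell>0$.

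If $N$ is $\|u\|_q$ or $[u]$, Rellich's theorem gives $N(u)=\ell$. The Brezis--Lieb lemma \cite{BL83} gives $\D(u_j)\ge\D(u)+\D(u_j-u)+o(1)$. Hence $\D(u)\le\lambda_cN(u)^2$, and $u$ is an extremal.

\medskip\noindent{\bf Step 3.} Let $N=\|\nabla u\|_q$. This norm is not weakly continuous, so we must deal with oscillations. We first show that $u\in W_0^{1,k}(\Omega)$ for some $k>n$.

Choose $\psi_j\in\K$ with $(u_j,\psi_j)=N(u_j)$. Since $q'>n$, the Calder\'on--Zygmund estimates bound $\psi_j$ in $W_0^{1,k}(\Omega)$ for some finite $k>n$. Let $\psi$ be a weak limit.

The functionals $v\mapsto\D(v)-\lambda_c(v,\psi_j)^2$ are nonnegative and tend to zero at $u_j$. Their second derivatives are uniformly bounded on balls of fixed radius around $u_j$. Hence their first derivatives at $u_j$ tend to zero. In the limit,
\[
-\Delta(u-\lambda_c\ell\psi)=Su^{2^*-1}.
\]
As $\psi$ is bounded, the Brezis--Kato theorem \cite{BK} and elliptic regularity give $u-\lambda_c\ell\psi\in C^1(\overline\Omega)$. Thus $u\in W_0^{1,k}(\Omega)$.

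\medskip\noindent{\bf Step 4.} Put $\mu:=\frac2q\lambda_c\ell^{2-q}$, $f(s):=s^2-\mu s^q$ and $c_0:=\mu\ell^q-\lambda_c\ell^2$. The convexity of $I\mapsto I^{2/q}$ gives, for all $v$,
\[
\D(v)-\lambda_cN(v)^2\le\mathcal F(v):=\int_\Omega f(|\nabla v|)\,dx-S\|v\|_{2^*}^2+c_0.
\]
Also $\mathcal F(u_j)\to0$. Let $s_*>0$ be the minimum point of $f$. The function $\bar f(s):=f(\max(s,s_*))$ is convex, nondecreasing and at most $f$.

By \cite{Lions}, along a subsequence $u_j^{2^*}dx\rightharpoonup u^{2^*}dx+\sum_i\nu_i\delta_{x_i}$, and the limit of $|\nabla u_j|^2dx$ has mass at least $S\nu_i^{2/2^*}$ at $x_i$. Since $\bar f(s)=s^2+O(1+s^q)$ with $q<2$, the limit of $\bar f(|\nabla u_j|)\,dx$ has the same atoms. By convexity it is also at least $\bar f(|\nabla u|)\,dx$. Using $1\le\|u\|_{2^*}^2+\sum_i\nu_i^{2/2^*}$, we conclude that
\begin{equation}\label{relaxed}
\int_\Omega\bar f(|\nabla u|)\,dx-S\|u\|_{2^*}^2+c_0\le0.
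\end{equation}

We finish with a device familiar from nonconvex problems (cf.\ \cite{Cellina}). The set
\[
\{v\in W_0^{1,k}(\Omega)\colon|\nabla v|\le\max(|\nabla u|,s_*)\ \text{a.e.}\}
\]
is weakly compact and closed under taking maxima. A maximizer $v$ of $\int v$ on this set is therefore its greatest element, and $v\ge u$.

If $\overline{B_r(x)}\subset\Omega$, we may replace $v$ on this ball by its maximum with the cone $\min_{\partial B_r(x)}v+s_*(r-|\cdot-x|)$, and we stay in the set. Hence $v(x)\ge\min_{\partial B_r(x)}v+s_*r$. Since $k>n$, the function $v$ is differentiable a.e., and so $|\nabla v|\ge s_*$ a.e.

It follows that $v\ne0$ and $f(|\nabla v|)\le\bar f(|\nabla u|)$. By \eqref{relaxed}, $\mathcal F(v)\le0$, and $v$ is an extremal.\qed

\section{Proof of Theorem \ref{thm-domains}}

For the remainders in (i) and (ii), $\lambda_1$ has a minimizer $u_1$. For $\|u\|_q$ and $[u]$ this follows by compactness. For $\|\nabla u\|_q$ it is the distance $d_\Omega$ to the boundary, by H\"older's inequality. Inserting $u_1$ into \eqref{remainder} gives
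\begin{equation}\label{gain}
\frac1{\lambda_c}\ge\frac1{\lambda_1}+\frac{S\|u_1\|_{2^*}^2}{\lambda_1^2N(u_1)^2}.
\end{equation}
By Theorem \ref{thm-threshold}, it suffices to show that $1/\lambda_\infty$ is smaller than the right-hand side.

\begin{proof}[Proof of {\rm(i)}]
Let the inradius be $1$, and put $V:=|\Omega|$. Put $\theta:=1/q'$, or $\theta:=2/n$ if $N=[u]$. In all cases $\theta<\frac12$. Implicit constants depend only on $n$ and $N$.

\medskip\noindent{\bf Step 1.} By convexity, $|\{d_\Omega\ge\frac12\}|\ge2^{-n}V$. Testing with $d_\Omega$ gives $\lambda_1\lesssim V^{2\theta-1}$. Moreover, $\|u_1\|_{2^*}\gtrsim V^{1/2^*+\theta-1}N(u_1)$. This follows from H\"older's inequality for $\|u\|_q$ and $[u]$, and from $u_1=d_\Omega$ for $\|\nabla u\|_q$. So \eqref{gain} yields
\[
\lambda_c^{-1}-\lambda_1^{-1}\gtrsim V^{\frac2{2^*}-2\theta}.
\]
It is therefore enough to prove that, for large $V$,
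\begin{equation}\label{goal}
\lambda_\infty^{-1}-\lambda_1^{-1}\lesssim V^{-2\theta}.
\end{equation}

The domain lies in a slab whose width depends only on $n$. Comparison with the slab gives $\phi\gtrsim1$ and $G(x,y)\lesssim|x-y|^{2-n}e^{-c|x-y|}$. Together with Caccioppoli's inequality on dyadic annuli, this shows that
\begin{equation}\label{slab}
\|G_x\|_s\lesssim1\quad\big(1\le s<\tfrac n{n-2}\big),\qquad\|\nabla G_x\|_s\lesssim1\quad\big(1\le s<\tfrac n{n-1}\big).
\end{equation}
If $q=1$, then $\theta=0$, and \eqref{goal} follows from \eqref{K-bound} and \eqref{slab}.

\medskip\noindent{\bf Step 2.} Let $N=\|u\|_q$ with $1<q<2$, and fix $x$. The functional $g\mapsto\langle g,Gg\rangle+\langle g,G_x\rangle^2/\phi(x)$ is weakly continuous on $L^{q'}$. It attains its maximum $Q\ge1/\lambda_1$ on the unit ball at some $g\ge0$. With $\psi=Gg$, the Lagrange equation is
\[
Qg^{q'-1}=\psi+\psi(x)G_x/\phi(x).
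\]
Hence $g\lesssim(\lambda_1\|\psi\|_\infty)^{q-1}(1+G_x^{q-1})$. Applying $G$ and using \eqref{slab} gives $\|\psi\|_\infty\lesssim(\lambda_1\|\psi\|_\infty)^{q-1}$. Thus $\|\psi\|_\infty\lesssim\lambda_1^{(q-1)/(2-q)}\lesssim V^{-\theta}$, and \eqref{goal} follows.

\medskip\noindent{\bf Step 3.} Let $N=[u]$ with $n\ge5$. It suffices to consider $\psi=|A|^{-2/n}G\mathbf 1_A$. We have $\|G\mathbf 1_A\|_\infty\lesssim\min(1,|A|^{2/n})$, so the expression in \eqref{l-infty} is $\lesssim|A|^{1-4/n}+1$. If it is at least $1/\lambda_1\gtrsim V^{1-4/n}$ and $V$ is large, then $|A|\gtrsim V$. In that case $\|\psi\|_\infty\lesssim V^{-2/n}$, which gives \eqref{goal}.

\medskip\noindent{\bf Step 4.} Let $N=\|\nabla u\|_q$ with $q>1$. Put $k:=q'$ and $w_0:=V^{-\theta}$, so that $1/\lambda_1=w_0^{2-k}$. Let $\psi$ correspond to $F$ with $\|F\|_k\le1$. Put $M:=k^{1/(k-2)}$ and $z:=\|F\mathbf 1_{\{|F|>Mw_0\}}\|_k$. For $s\ge0$,
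\[
s^2\le1-\tfrac2k+\tfrac2ks^k-\tfrac1ks^k\mathbf 1_{\{s>M\}}.
\]
Taking $s=|F|/w_0$ and integrating, we get
\[
\|\nabla\psi\|_2^2\le\|F\|_2^2\le\lambda_1^{-1}-\tfrac1kw_0^{2-k}z^k.
\]
By \eqref{slab}, $|\psi(x)|\le\int|F||\nabla G_x|\lesssim w_0+z$. For any constant $C$ we have $\sup_{z\ge0}(Cz^2-\frac1kw_0^{2-k}z^k)\lesssim w_0^2$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
For small $\varepsilon>0$, let $\Omega_\varepsilon$ be $B\subset\R^4$ with the closed balls $\overline{B_{\varepsilon^2}(z)}$ removed, where $z\in\varepsilon\mathbb Z^4$ and $|z|<1-\varepsilon$. Cutting off a fixed function around one hole costs energy $O(\varepsilon^4)$, so $\lambda_1$ stays bounded as $\varepsilon\to0$. By H\"older's inequality, the last term of \eqref{gain} is then bounded below.

The constant $K$ in \eqref{K-bound} is bounded because $G\le E$, and $\lambda_\infty^{-1}\le\lambda_1^{-1}+K^2/\min\phi$. It remains to show that $\min\phi\to\infty$.

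Fix $0\le w\in C_c(B\setminus\{0\})$. For $x\in\Omega_\varepsilon$, let $\mu:=\varepsilon^4\sum_zw(z-x)\sigma_z$. Here $\sigma_z$ is the uniform probability measure on $\partial B_{\varepsilon^2}(z)$, and the sum is over $z\in\varepsilon\mathbb Z^4$ with $\big||z|-1\big|>\varepsilon$. The measure $\mu$ is supported outside $\Omega_\varepsilon$, so \eqref{H-gram} gives
\[
\Big(\int E(y-x)\,d\mu(y)\Big)^2\le\phi(x)\iint E(y-y')\,d\mu(y)\,d\mu(y').
\]
As $\varepsilon\to0$, the integral on the left tends to $\int wE$, uniformly in $x$.

In the double integral, each $\sigma_z$ has self-energy $\kappa^{-1}\varepsilon^{-4}$, and two different ones have mutual energy $E(z-z')$. Since $\varepsilon^4\sum_{0<|z|<2}E(z)$ is bounded, Schur's test bounds the double integral by $C\int w^2+o(1)$, with $C$ independent of $w$. Hence
\[
\liminf_{\varepsilon\to0}\min\phi\ge C^{-1}\Big(\int wE\Big)^2\Big/\int w^2.
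\]
The right-hand side is unbounded in $w$, because $E\notin L^2(B)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Suppose that $u\ge0$ is an extremal with $\|u\|_6=1$. Put $P:=\lambda_c(u/\|u\|_q)^{q-2}$. Since $q\ge2$, H\"older's inequality gives
\[
\mathcal Q(v):=\int\big(|\nabla v|^2-Pv^2\big)\ge S\|v\|_6^2,
\]
with equality for $v=u$. The second variation shows that $\mathcal Q(v)\ge5S\int u^4v^2$ whenever $\int u^5v=0$.

By Hersch's lemma \cite{Hersch}, there is a conformal embedding $\xi\colon\R^3\to\mathbb S^3\subset\R^4$ with $\int u^6\xi=0$. Take $v=\xi_iu$ and sum over $i$. This gives $S+\int u^2|\nabla\xi|^2\ge5S$. However,
\[
\int_\Omega u^2|\nabla\xi|^2\le\Big(\int_\Omega|\nabla\xi|^3\Big)^{\frac23}=3|\xi(\Omega)|^{\frac23}<3|\mathbb S^3|^{\frac23}=4S.
\]
So there is no extremal, and Theorem \ref{thm-threshold} gives $\lambda_c=\lambda_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-near}}

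Put $\phi_0:=\min\phi$, so that $1\le\kappa\phi_0\le(1-\delta)^{2-n}$. The claimed value is $4(n-2)^2\omega^{4/n}\phi_0$. For $A\subset\Omega$ with $|A|=\omega\rho^n$, put
\[
\psi:=G\mathbf 1_A,\qquad\psi_*:=\int_{B_\rho}E\,dx=\frac{\rho^2}{2(n-2)}.
\]
Taking in \eqref{l-infty} small balls $A$ centered at a minimum point of $\phi$, we see that $\lambda_c\le\lambda_\infty\le4(n-2)^2\omega^{4/n}\phi_0$.

For the reverse inequality and the nonattainment, fix $u\ge0$ with $\|u\|_{2^*}=1$. It suffices to find $D<\D(u)$, independent of $A$, such that
\begin{equation}\label{target}
\Big(\int_Au\Big)^2\le D\,\frac{\psi_*^2}{\phi_0}.
\end{equation}
We will choose small constants $\varepsilon$, $\rho_0$ and $\delta$, in this order. The constants $c,c_1,C>0$ depend only on $n$.

\medskip\noindent{\bf Step 1.} Let $\rho\ge\rho_0$. By Schwarz symmetrization, Lemma \ref{lem-tail} and \eqref{small-sets},
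\[
\Big(\int_Au\Big)^2\le\D(u)\,\kappa\psi_*^2\Big(1-\frac{4\rho_0^{n-2}}{n+2}\Big).
\]
This gives \eqref{target} for such sets once $\delta$ is small in terms of $\rho_0$.

\medskip\noindent{\bf Step 2.} Let $\rho<\rho_0$. Put $\alpha(x):=|A\,\triangle\,B_\rho(x)|/|A|$, and let $x_2$ minimize $\alpha$ on $\overline B$. Since $2\alpha(x)|A|\ge|B_\rho(x)\,\triangle\,B_\rho(x_2)|$, we have
\begin{equation}\label{asym}
\alpha(x)\ge c\min\big(1,|x-x_2|/\rho\big)\qquad(x\in\Omega).
\end{equation}
The set $B_\rho(x)\setminus A$ has measure $\frac12\alpha(x)|A|$. Hence
\[
\psi_*-(E*\mathbf 1_A)(x)\ge\int_{B_\rho(x)\setminus A}\big(E(x-y)-\kappa^{-1}\rho^{2-n}\big)\,dy\ge2c_1\psi_*\alpha(x)^2.
\]
Since $\Omega\subset B$, the explicit Green function of $B$ gives
\begin{equation}\label{H-ball}
\kappa H(x,y)\ge\big(1-2x\cdot y+|x|^2|y|^2\big)^{-\frac{n-2}2}\ge\big(1+|x-y|^2\big)^{-\frac{n-2}2}.
\end{equation}
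Using $|A|=\frac2n\kappa\rho^{n-2}\psi_*$ and integrating over $A\cap B_\rho(x)$, we obtain
\[
H\mathbf 1_A\ge\tfrac2n\rho^{n-2}\psi_*(1+\rho^2)^{-\frac{n-2}2}\big(1-\tfrac\alpha2\big).
\]
For small $\rho_0$, Young's inequality now shows that
\begin{equation}\label{psi-upper}
\psi\le\psi_*\big(1-c_1\alpha^2-\tfrac3{2n}\rho^{n-2}\big)\le\psi_*\big(1-c_1\alpha^2\big)\big(1-\tfrac3{2n}\rho^{n-2}\big).
\end{equation}

\medskip\noindent{\bf Step 3.} We find $x_1\in\Omega$ such that
\begin{equation}\label{majorant}
M(x):=\frac{H(x_1,x)}{\sqrt{\phi(x_1)\phi_0}}\ge1-c_1\alpha(x)^2\qquad(x\in\Omega).
\end{equation}
Take $x_1:=x_2$ if $|x_2|<\varepsilon$, and $x_1:=\varepsilon x_2/(2|x_2|)$ otherwise. Bounding $\phi$ from above by the Robin function of $(1-\delta)B$ and using \eqref{H-ball}, we get
\begin{equation}\label{M-lower}
M(x)\ge(1-C\delta)\Big(\frac{1-|x_1|^2}{1-2x\cdot x_1+|x_1|^2}\Big)^{\frac{n-2}2}\ge1-C\varepsilon,
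\end{equation}
provided $\delta\le\varepsilon$. For small $\varepsilon$, this and \eqref{asym} give \eqref{majorant} where $|x-x_2|\ge\rho$.

Now let $|x-x_2|<\rho$, and take $\rho_0\le\varepsilon/4$. If $|x_2|\ge\varepsilon$, then $2x\cdot x_1-2|x_1|^2\ge\varepsilon^2/4$. So \eqref{M-lower} gives $M(x)\ge1$ when $\delta$ is small in terms of $\varepsilon$.

If $|x_2|<\varepsilon$, consider $x\mapsto H(x_2,x)/\sqrt{\phi(x_2)\phi(x)}$. By \eqref{H-gram}, it attains its maximum $1$ at $x_2$. Its second derivatives are bounded by $C$ on $\frac12B$, because $H$ is harmonic in each variable and bounded above and below on $\frac34B\times\frac34B$. Therefore
\[
M(x)\ge1-C|x-x_2|^2\ge1-C\rho^2\alpha(x)^2,
\]
and \eqref{majorant} follows for small $\rho_0$.

\medskip\noindent{\bf Step 4.} Let $h$ be as in Lemma \ref{lem-dual}. By \eqref{H-gram}, $\langle h,H_{x_1}\rangle^2\le\phi(x_1)\langle h,Hh\rangle$. Since $h\ge0$, \eqref{psi-upper} and \eqref{majorant} give
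\[
\frac{\langle h,\psi\rangle^2}{\langle h,Hh\rangle}\le\frac{\psi_*^2}{\phi_0}\big(1-\tfrac3{2n}\rho^{n-2}\big)^2.
\]
Also $\|\nabla\psi\|_2^2=\int_A\psi\le\psi_*|A|=\frac2n\kappa\rho^{n-2}\psi_*^2$. Inserting both bounds into \eqref{dual}, we arrive at
\[
\Big(\int_Au\Big)^2\le\D_0(u)\frac{\psi_*^2}{\phi_0}\Big\{\big(1-\tfrac3{2n}\rho^{n-2}\big)^2+\tfrac2n\kappa\phi_0\rho^{n-2}\Big\}.
\]
The bracket is at most $1$ when $\rho_0$ and $\delta$ are small, and $\D_0(u)<\D(u)$. Together with Step 1, this proves \eqref{target}.\qed

\appendix
\section{Proof of Lemma \ref{lem-rearr}}\label{app}

We may assume $u\ge0$ and $\|u\|_{p^*}=1$. Let $u^\sharp$ be the Schwarz symmetrization, and let $(\cdot)^*$ denote the decreasing rearrangement. Put $h:=(u^\sharp)^{p^*-1}$ and
\[
k(r):=\frac1{n\omega r^{n-1}}\int_{B_r}h\,dx\qquad(0<r\le1).
\]
We also regard $k$ as a radial function on $B$. Define $r(s)$ by $|B_{r(s)}|=|\{u>s\}|$. The isoperimetric inequality and the coarea formula give
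\[
1=\langle h,u^\sharp\rangle=\int_0^\infty k(r(s))\,|\partial B_{r(s)}|\,ds\le\int_\Omega k(r(u))\,|\nabla u|\,dx.
\]

By Ryff's theorem \cite[Chapter 2, Theorem 7.5]{BS}, there is a measure preserving map $\sigma_1\colon\Omega\to(0,|\Omega|)$ with $u=u^*\circ\sigma_1$. Outside the level sets of $u$ of positive measure we have $\omega\,r(u)^n=\sigma_1$ a.e., and on those level sets $\nabla u=0$ a.e. The Hardy--Littlewood inequality therefore gives
\[
1\le\int_0^{|B|}k^*\,|\nabla u|^*\,dt.
\]

Ryff's theorem, applied in the radial variable, also provides a radial measure preserving map $\sigma_2\colon B\to(0,|B|)$ with $k=k^*\circ\sigma_2$. Let $w:=|\nabla u|^*\circ\sigma_2$ and $\widetilde u(x):=\int_{|x|}^1w\,dr$. Then $|\nabla\widetilde u|=w$ is equimeasurable with $|\nabla u|$. By Fubini's theorem and H\"older's inequality,
\[
1\le\int_Bkw\,dx=\langle h,\widetilde u\rangle\le\|\widetilde u\|_{p^*}.
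\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AIKN} Akahori, T., Ibrahim, S., Kikuchi, H. and Nawa, H., Non-existence of ground states and gap of variational problems for combined power-type nonlinear scalar field equations involving the Sobolev critical exponent in three space dimensions. arXiv preprint (December 2021).

\bibitem{ALT} Alvino, A., Lions, P.-L. and Trombetti, G., On optimization problems with prescribed rearrangements. Nonlinear Anal. {\bf 13} (1989), 185--220.

\bibitem{Aubin} Aubin, T., Probl\`emes isop\'erim\'etriques et espaces de Sobolev. J. Differential Geom. {\bf 11} (1976), 573--598.

\bibitem{BF} Bandle, C. and Flucher, M., Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations. SIAM Rev. {\bf 38} (1996), 191--238.

\bibitem{BS} Bennett, C. and Sharpley, R., Interpolation of Operators. Academic Press, Boston, 1988.

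\bibitem{BE} Bianchi, G. and Egnell, H., A note on the Sobolev inequality. J. Funct. Anal. {\bf 100} (1991), 18--24.

\bibitem{BK} Brezis, H. and Kato, T., Remarks on the Schr\"odinger operator with singular complex potentials. J. Math. Pures Appl. {\bf 58} (1979), 137--151.

\bibitem{BL83} Brezis, H. and Lieb, E. H., A relation between pointwise convergence of functions and convergence of functionals. Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{BL} Brezis, H. and Lieb, E. H., Sobolev inequalities with remainder terms. J. Funct. Anal. {\bf 62} (1985), 73--86.

\bibitem{BN} Brezis, H. and Nirenberg, L., Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. Comm. Pure Appl. Math. {\bf 36} (1983), 437--477.

\bibitem{Carlen} Carlen, E. A., Duality and stability for functional inequalities. Ann. Fac. Sci. Toulouse Math. {\bf 26} (2017), 319--350.

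\bibitem{Cellina} Cellina, A., On minima of a functional of the gradient: sufficient conditions. Nonlinear Anal. {\bf 20} (1993), 343--347.

\bibitem{CFW} Chen, S., Frank, R. L. and Weth, T., Remainder terms in the fractional Sobolev inequality. Indiana Univ. Math. J. {\bf 62} (2013), 1381--1397.

\bibitem{DEFFL} Dolbeault, J., Esteban, M. J., Figalli, A., Frank, R. L. and Loss, M., Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence. Camb. J. Math. {\bf 13} (2025).

\bibitem{DJ} Dolbeault, J. and Jankowiak, G., Sobolev and Hardy--Littlewood--Sobolev inequalities. J. Differential Equations {\bf 257} (2014), 1689--1720.

\bibitem{Druet} Druet, O., Elliptic equations with critical Sobolev exponents in dimension 3. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 19} (2002), 125--142.

\bibitem{EPT} Egnell, H., Pacella, F. and Tricarico, M., Some remarks on Sobolev inequalities. Nonlinear Anal. {\bf 13} (1989), 671--681.

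\bibitem{Esposito} Esposito, P., On some conjectures proposed by Ha\"im Brezis. Nonlinear Anal. {\bf 56} (2004), 751--759.

\bibitem{FKK} Frank, R. L., K\"onig, T. and Kova\v{r}\'ik, H., Energy asymptotics in the three-dimensional Brezis--Nirenberg problem. Calc. Var. Partial Differential Equations {\bf 60} (2021), Paper No. 58.

\bibitem{GW} Gazzola, F. and Weth, T., Remainder terms in a higher order Sobolev inequality. Arch. Math. {\bf 95} (2010), 381--388.

\bibitem{Hersch} Hersch, J., Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. C. R. Acad. Sci. Paris S\'er. A {\bf 270} (1970), 1645--1648.

\bibitem{Lions} Lions, P.-L., The concentration-compactness principle in the calculus of variations. The limit case, Part 1. Rev. Mat. Iberoamericana {\bf 1} (1985), 145--201.

\bibitem{MV} Maggi, F. and Villani, C., Balls have the worst best Sobolev inequalities. J. Geom. Anal. {\bf 15} (2005), 83--121.

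\bibitem{Talenti} Talenti, G., Best constant in Sobolev inequality. Ann. Mat. Pura Appl. (4) {\bf 110} (1976), 353--372.

\end{thebibliography}
\end{document}
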